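\documentclass[leqno,11pt]{amsart}
\usepackage{bm,amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\newcommand{\curl}{\operatorname{curl}}
\allowdisplaybreaks

\begin{document}

\title[Hyperviscosity on one velocity component]{Global regularity for the 3D Navier--Stokes equations with vertical viscosity and hyperviscosity on one velocity component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a one-component version of Lions' theorem on hyperviscous fluids. Suppose that the horizontal velocity carries only the vertical viscosity $\partial_3^2$, and that the vertical velocity is dissipated by $(-\Delta)^{\alpha}$ with $\alpha\geqslant\frac32$, or by $(-\partial_1^2-\partial_2^2)^{\alpha}$ with $\alpha\geqslant\frac53$. Then every divergence-free datum in $H^3(\R^3)$ generates a unique global regular solution. Horizontal viscosity is allowed but not needed. The result holds under a general condition on the symbol, which also covers the Navier--Stokes equations with fourth-order damping of the horizontal divergence. The proof rests on estimates of the vertical velocity that are uniform over horizontal planes.
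\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the following incompressible system in $\R^3\times(0,\infty)$:
\begin{equation}\label{NS}
\left\{
\begin{aligned}
&\partial_t\bm u'+\bm u\cdot\nabla\bm u'+\nabla'\pi=\partial_3^2\bm u'+\nu\Delta'\bm u',\\
&\partial_tu_3+\bm u\cdot\nabla u_3+\partial_3\pi=-\LL u_3,\\
&\nabla\cdot\bm u=0,
\end{aligned}
\right.
\end{equation}
supplemented by
\begin{equation}\label{NSi}
\bm u|_{t=0}=\bm u_0 .
\end{equation}
The unknowns are the velocity $\bm u=(\bm u',u_3)$, where $\bm u'=(u_1,u_2)$, and the pressure $\pi$. We write $\nabla'=(\partial_1,\partial_2)$ and $\Delta'=\partial_1^2+\partial_2^2$. The horizontal viscosity $\nu\geqslant0$ may vanish. The operator $\LL$ is a Fourier multiplier whose symbol $m(\xi)$ is nonnegative, even, continuous and of at most polynomial growth.

If $\nu=1$ and $\LL=-\Delta$, then \eqref{NS} is the Navier--Stokes system, for which the energy inequality of J. Leray \cite{Leray} is supercritical. J.-L. Lions \cite{Lions} proved global regularity when all three components are dissipated by
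\begin{equation}\label{lions}
(-\Delta)^\alpha,\qquad\alpha\geqslant\tfrac54 .
\end{equation}
Logarithmic refinements are due to T. Tao \cite{Tao} and to D. Barbato, F. Morandin and M. Romito \cite{BMR}.

Several authors have asked how much of \eqref{lions} can be removed. W. Yang, Q. Jiu and J. Wu \cite{YJW} showed that it suffices to apply $|\partial_j|^{5/2}$ to each component in two suitable directions. Q. Ma and L. Li \cite{MaLi} studied other choices of these directions. Further anisotropic operators were treated by X.-J. Wang \cite{Wang} and A. Hussein \cite{Hussein}. To our knowledge, it was not known whether the hyperviscosity can be confined to one component. Regularization through one component by a noise is studied in \cite{BK}.

The question is the unconditional counterpart of the one-component regularity criteria for the Navier--Stokes equations, see \cite{CZ,KZ1,ZP}. D. Chae and J. Wolf \cite{CW} proved regularity under the condition
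\[
u_3\in L^p(0,T;L^q(\R^3)),\qquad\frac2p+\frac3q<1,
\]
by estimating the energy in thin horizontal layers. W. Wang, D. Wu and Z. Zhang \cite{WWZ} reached equality for $3<q<\infty$, with the Lorentz space $L^{p,1}$ in time. B. Han, Z. Lei, D. Li and N. Zhao \cite{HLLZ} obtained the critical criterion
\begin{equation}\label{HLLZ}
u_3\in L^2(0,T;\dot H^{\frac32}(\R^3)),
\end{equation}
which M. Guo, S. Xiong and C. Zhao \cite{GXZ} extended to Besov spaces. These works use the full Laplacian on every component. When $\nu=0$ the situation is different: \eqref{NS} formally contains the two-dimensional Euler equations, and $\bm u'$ has no horizontal smoothing.

Let $\PP$ be the Leray projector and set
\[
\A\bm u=\big(-(\partial_3^2+\nu\Delta')\bm u',\ \LL u_3\big).
\]

\begin{defn}
A divergence-free field
\[
\bm u\in C([0,T];L^2(\R^3))\cap L^\infty(0,T;H^3(\R^3))
\]
is a \emph{regular solution} of \eqref{NS} on $[0,T]$ if $\partial_t\bm u+\PP(\bm u\cdot\nabla\bm u+\A\bm u)=0$ in the sense of distributions. It is \emph{global} if this holds for every $T>0$.
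\end{defn}

Our main result is the following. We write $\xi=(\xi',\xi_3)$.

\begin{thm}\label{thm1}
Let $\nu\geqslant0$. Assume that there is $K\geqslant1$ such that, whenever $|\xi'|\geqslant1$,
\begin{equation}\label{M}
m(\xi)\geqslant\frac{|\xi'|^2}{K}
\qquad\text{and}\qquad
\int_\R\frac{|\xi'|^4}{\xi_3^4+|\xi'|^2\,m(\xi)}\dd\xi_3\leqslant K .
\end{equation}
Then for every divergence-free $\bm u_0\in H^3(\R^3)$, the problem \eqref{NS}--\eqref{NSi} has a unique global regular solution. If $\bm u_0\in H^k(\R^3)$ for an integer $k\geqslant3$, then
\begin{equation}\label{Hk}
\sup_{0\leqslant t\leqslant T}\|\bm u(t)\|_{H^k}\leqslant C\big(k,K,T,\|\bm u_0\|_{H^3}\big)\,\|\bm u_0\|_{H^k}
\end{equation}
for all $T>0$, with a constant independent of $\nu$.
\end{thm}

\begin{rem}\label{rem1}
Let $\kappa>0$. Condition \eqref{M} holds if, on $\{|\xi'|\geqslant1\}$, the symbol $m$ is bounded below by one of
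\[
\kappa|\xi|^3,\qquad\kappa|\xi'|^{\frac{10}3},\qquad|\xi'|^2(1+\kappa\xi_3^2).
\]
Indeed, the integral in \eqref{M} is then at most, respectively,
\[
\int_\R\frac{|\xi'|^2\dd\xi_3}{\kappa|\xi|^3}=\frac2\kappa,\qquad
\int_\R\frac{|\xi'|^4\dd\xi_3}{\xi_3^4+\kappa|\xi'|^{16/3}}=C\kappa^{-\frac34},\qquad
\int_\R\frac{\dd\xi_3}{1+\kappa\xi_3^2}=C\kappa^{-\frac12}.
\]
Thus Theorem \ref{thm1} applies to $\LL=(-\Delta)^\alpha$ with $\alpha\geqslant\frac32$, and to $\LL=(-\Delta')^\alpha$ with $\alpha\geqslant\frac53$. In the second case with $\nu=0$, the horizontal velocity is dissipated only vertically and the vertical velocity only horizontally.
\end{rem}

\begin{rem}
The role of \eqref{M} is to make the energy inequality control
\[
\int_0^T\sup_{x_3}\int_{\R^2}|\nabla'u_3|^2\dd x_1\dd x_2\dd t,
\]
which is invariant under the Navier--Stokes scaling. The exponents $\frac32$ and $\frac53$ are the smallest for which \eqref{M} holds. We do not claim that singularities form below them. In particular, the range $\frac54\leqslant\alpha<\frac32$ for $\LL=(-\Delta)^\alpha$ is not decided here. The special case $\nu>0$, $m\gtrsim|\xi|^3$ is what one would expect from \eqref{HLLZ}. That criterion gives no information when $\nu=0$, or for the other two symbols in Remark \ref{rem1}.
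\end{rem}

A numerical filter used in atmospheric models damps only the horizontal divergence of the velocity, see \cite{WJRL}. Theorem \ref{thm1} shows that its fourth-order version regularizes the Navier--Stokes equations, although it adds no dissipation to the vertical vorticity.

\begin{thm}\label{thm2}
Let $\kappa>0$. For every divergence-free $\bm u_0\in H^3(\R^3)$, the system
\begin{equation}\label{DD}
\partial_t\bm u+\bm u\cdot\nabla\bm u+\nabla\pi=\Delta\bm u-\kappa\big(\nabla'\Delta'(\nabla'\cdot\bm u'),\,0\big),\qquad\nabla\cdot\bm u=0,
\end{equation}
has a unique global regular solution with datum $\bm u_0$, and \eqref{Hk} holds with $K=K(\kappa)$.
\end{thm}

Section \ref{Sec2} fixes the notation and derives the estimate on planes from \eqref{M}. Section \ref{Sec3} gives a global $H^1$ bound. In Section \ref{Sec4} we pass from this bound to a pointwise bound on the vorticity, without using horizontal viscosity, and prove both theorems. The local theory is recalled in the Appendix.

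\section{Notations and Preliminaries}\label{Sec2}

We write $x=(x',x_3)$ and $\|\cdot\|_q=\|\cdot\|_{L^q(\R^3)}$. The subscript $h$ marks a space in $x'\in\R^2$, and $v$ a space in $x_3\in\R$. For example,
\[
\|f\|_{L^\infty_vH^1_h}=\sup_{x_3}\|f(\cdot,x_3)\|_{H^1(\R^2)} .
\]
We put $H^\infty=\bigcap_kH^k(\R^3)$ and normalize the Fourier transform to be unitary. Constants hidden in $\lesssim$ depend at most on $K$ and on the Lebesgue exponents involved.

As in \cite{CZ}, we separate the part of the velocity determined by the vertical vorticity from the part determined by $u_3$. For $\xi'\neq0$, the vectors
\[
\bm\tau(\xi)=\frac{(-\xi_2,\xi_1,0)}{|\xi'|},\qquad
\bm n(\xi)=\frac1{|\xi|}\Big(-\xi_3\frac{\xi'}{|\xi'|},\ |\xi'|\Big)
\]
form an orthonormal basis of $\xi^\perp$. A divergence-free field therefore splits into its toroidal and poloidal parts,
\begin{equation}\label{split}
\bm u=\bm v+\bm w,\qquad\widehat{\bm v}=(\bm\tau\cdot\widehat{\bm u})\bm\tau,\qquad\widehat{\bm w}=(\bm n\cdot\widehat{\bm u})\bm n .
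\end{equation}
We have $w_3=u_3$ and $\bm v=(\PP'\bm u',0)$, where $\PP'$ is the two-dimensional Leray projector. Let $\omega=\partial_1u_2-\partial_2u_1$. The Calder\'on--Zygmund inequality on each horizontal plane gives
\begin{equation}\label{CZ}
\|\PP'\bm f'\|_r\lesssim\|\bm f'\|_r,\qquad\|\nabla'\bm v\|_r\lesssim\|\omega\|_r,\qquad1<r<\infty .
\end{equation}

Define
\[
\lambda(\xi)=\frac{\xi_3^4+|\xi'|^2m(\xi)}{|\xi|^2}.
\]
For divergence-free $\bm u$, a direct computation gives
\begin{equation}\label{symb}
\bm n\cdot\widehat{\A\bm u}=\lambda_\nu\,\bm n\cdot\widehat{\bm u},\qquad
\lambda_\nu=\lambda+\nu\frac{\xi_3^2|\xi'|^2}{|\xi|^2}\geqslant\lambda .
\end{equation}
Moreover,
\begin{equation}\label{ell}
1+\lambda(\xi)\geqslant\frac{\xi_3^4+|\xi'|^4}{K|\xi|^2}\geqslant\frac{|\xi|^2}{2K}.
\end{equation}
Here we used the first inequality in \eqref{M} when $|\xi'|\geqslant1$, and $|\xi'|^4\leqslant|\xi|^2$ when $|\xi'|\leqslant1$.

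We measure dissipation by
\[
\D(\bm f)=\|\bm f\|_2^2+\|\partial_3\bm f'\|_2^2+\|\LL^{\frac12}f_3\|_2^2 .
\]
For every $\nu\geqslant0$ we have $\D(\bm f)\leqslant\|\bm f\|_2^2+\langle\A\bm f,\bm f\rangle$.

\begin{lem}\label{trace}
Assume \eqref{M}. Every divergence-free $\bm f\in H^\infty$ satisfies
\[
\|\partial_3\bm f\|_2^2+\|\nabla f_3\|_2^2+\|f_3\|_{L^\infty_vH^1_h}^2\lesssim\D(\bm f).
\]
\end{lem}

\begin{proof}
Since
\[
|\widehat{\bm f'}|^2=|\bm\tau\cdot\widehat{\bm f}|^2+\frac{\xi_3^2}{|\xi|^2}|\bm n\cdot\widehat{\bm f}|^2,\qquad
|\widehat f_3|=\frac{|\xi'|}{|\xi|}|\bm n\cdot\widehat{\bm f}|,
\]
we have
\begin{equation}\label{Df}
\D(\bm f)=\int_{\R^3}(1+\xi_3^2)|\bm\tau\cdot\widehat{\bm f}|^2+(1+\lambda)|\bm n\cdot\widehat{\bm f}|^2\dd\xi .
\end{equation}
Together with \eqref{ell}, this bounds the first two terms.

Let $G(\xi')=\int_\R|\widehat f_3(\xi)|\dd\xi_3$. Fourier inversion in $x_3$ gives
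\[
\|f_3\|_{L^\infty_vH^1_h}^2\lesssim\int_{\R^2}(1+|\xi'|^2)G(\xi')^2\dd\xi' .
\]
For $|\xi'|\leqslant1$ we use $G^2\lesssim\int_\R(1+\xi_3^2)|\widehat f_3|^2\dd\xi_3$. For $|\xi'|\geqslant1$, the Cauchy--Schwarz inequality and \eqref{M} give
\[
|\xi'|^2G^2\leqslant\int_\R\frac{|\xi'|^4}{|\xi|^2\lambda}\dd\xi_3\int_\R\lambda|\bm n\cdot\widehat{\bm f}|^2\dd\xi_3
\leqslant K\int_\R\lambda|\bm n\cdot\widehat{\bm f}|^2\dd\xi_3 .
\]
We integrate in $\xi'$ and use \eqref{Df}.
\end{proof}

For $m=|\xi|^3$, the last bound is essentially the trace estimate used in \cite{GXZ}. We also need two planar inequalities of Brezis--Gallouet type \cite{BG}.

\begin{lem}\label{log}
For functions on $\R^2$ and every $R\geqslant2$,
\begin{align}
\|f\|_{L^\infty_h}&\lesssim\sqrt{\log R}\,\|f\|_{H^1_h}+R^{-1}\|f\|_{H^2_h},\label{log1}\\
\|fg\|_{L^2_h}&\lesssim\Big(\sqrt{\log R}\,\|f\|_{L^2_h}+R^{-\frac12}\|f\|_{H^1_h}\Big)\|g\|_{H^1_h}.\label{log2}
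\end{align}
\end{lem}

\begin{proof}
Split $g=g^\flat+g^\sharp$ into the frequencies $|\xi'|\leqslant R$ and $|\xi'|>R$. By the Cauchy--Schwarz inequality,
\[
\|g^\flat\|_{L^\infty_h}\lesssim\sqrt{\log R}\,\|g\|_{H^1_h},\qquad
\|g^\sharp\|_{L^\infty_h}\lesssim R^{-1}\|g\|_{H^2_h}.
\]
This proves \eqref{log1}. The embedding $H^{1/2}(\R^2)\subset L^4(\R^2)$ gives $\|g^\sharp\|_{L^4_h}\lesssim R^{-1/2}\|g\|_{H^1_h}$. Hence \eqref{log2} follows from
\[
\|fg\|_{L^2_h}\leqslant\|f\|_{L^2_h}\|g^\flat\|_{L^\infty_h}+\|f\|_{L^4_h}\|g^\sharp\|_{L^4_h}.\qedhere
\]
\end{proof}

\section{A Key Lemma}\label{Sec3}

Until the proof of Theorem \ref{thm1}, we assume \eqref{M} and take a divergence-free $\bm u_0\in H^\infty$. Let $\bm u$ be the smooth solution on $[0,T^*)$ given by Lemma \ref{A2}. Fix $T>0$ and $0<T_1<\min\{T,T^*\}$, and abbreviate $L^p_tL^q=L^p(0,T_1;L^q(\R^3))$. The letter $C$ denotes constants depending only on $K$, $T$, an upper bound for $\|\bm u_0\|_{H^3}$, and the exponents involved. A function is \emph{bounded in} a space if its norm there is at most such a constant. In particular, no bound depends on $T_1$ or $\nu$.

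\begin{lem}\label{key}
We have
\[
\sup_{0\leqslant t\leqslant T_1}\|\bm u\|_{H^1}^2+\int_0^{T_1}\Big(\|\partial_3\bm u\|_{H^1}^2+\|u_3\|_{H^2}^2+\|u_3\|_{L^\infty_vH^2_h}^2\Big)\dd t\leqslant C .
\]
\end{lem}

We treat the horizontal derivatives first and the vertical derivative afterwards, as is customary for one-component criteria, see \cite{ZP}. Set
\begin{gather*}
X=\|\bm u\|_2^2+\|\nabla'\bm u\|_2^2,\qquad Y=\|\partial_3\bm u\|_2^2,\\
\D_0=\D(\bm u),\qquad\D_1=\D(\bm u)+\D(\partial_1\bm u)+\D(\partial_2\bm u),\qquad\D_2=\D(\partial_3\bm u).
\end{gather*}
The energy identity $\frac12\ddt\|\bm u\|_2^2+\langle\A\bm u,\bm u\rangle=0$ gives
\begin{equation}\label{energy}
\|\bm u(t)\|_2\leqslant\|\bm u_0\|_2,\qquad\int_0^{T_1}\D_0\dd t\leqslant(1+T)\|\bm u_0\|_2^2 .
\end{equation}
Since $\A$ commutes with derivatives, we also have
\begin{align}
\frac12\ddt X+\D_1&\leqslant X+I,&
I&=-\sum_{k=1}^2\sum_{i,j=1}^3\int_{\R^3}\partial_ku_j\,\partial_ju_i\,\partial_ku_i\dd x,\label{X}\\
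\frac12\ddt Y+\D_2&\leqslant Y+J,&
J&=-\sum_{i,j=1}^3\int_{\R^3}\partial_3u_j\,\partial_ju_i\,\partial_3u_i\dd x.\label{Y}
\end{align}
Put $\bm g=(\partial_3\bm u,\nabla'u_3)$. Lemma \ref{trace}, applied to $\bm u$, $\partial_1\bm u$ and $\partial_2\bm u$, yields
\begin{equation}\label{planes}
\|u_3\|_{L^\infty_vH^1_h}^2\lesssim\D_0,\qquad
\|u_3\|_{L^\infty_vH^2_h}^2+\|\bm g\|_{L^2_vH^1_h}^2\lesssim\D_1 .
\end{equation}
Note that $\D_1$ does not control $\nabla'\nabla'\bm u'$. This quantity will not appear below.

\subsection{Estimates for the horizontal derivatives}

\begin{lem}\label{lemI}
We have $|I|\leqslant\frac12\D_1+C\,\D_0\,X\log(e+X)$.
\end{lem}

\begin{proof}
Let $B=(\partial_ku_i)_{k,i\leqslant2}$, so that $\operatorname{tr}B=-\partial_3u_3$. The Cayley--Hamilton theorem gives the identity of Kukavica and Ziane \cite{KZ2},
\[
\sum_{i,j,k=1}^2\partial_ku_j\,\partial_ju_i\,\partial_ku_i=\operatorname{tr}(B^2B^{T})=-\partial_3u_3\,\big(|B|^2-\det B\big).
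\]
Consequently,
\begin{align*}
I={}&\int_{\R^3}\partial_3u_3\,\big(|B|^2-\det B-|\nabla'u_3|^2\big)\dd x\\
&-\sum_{j,k=1}^2\int_{\R^3}\partial_ku_j\,\partial_ku_3\,\big(\partial_3u_j+\partial_ju_3\big)\dd x
=:I_1+I_2 .
\end{align*}
Let $R\geqslant2$. In $I_1$ we integrate by parts in $x_3$. Using \eqref{log1} on each plane and then \eqref{planes}, we get
\[
|I_1|\lesssim\|u_3\|_\infty\|\nabla'\bm u\|_2\|\partial_3\nabla'\bm u\|_2
\lesssim\Big(\sqrt{\D_0\log R}+R^{-1}\sqrt{\D_1}\Big)\sqrt{X\D_1}.
\]
In $I_2$ we apply \eqref{log2} on each plane to the components of $\nabla'u_3$ and $\bm g$. This gives
\begin{align*}
|I_2|&\lesssim\|\nabla'\bm u\|_2\,\big\|\,|\nabla'u_3|\,|\bm g|\,\big\|_2\\
&\lesssim\sqrt X\Big(\sqrt{\log R}\,\|u_3\|_{L^\infty_vH^1_h}+R^{-\frac12}\|u_3\|_{L^\infty_vH^2_h}\Big)\|\bm g\|_{L^2_vH^1_h}.
\end{align*}
By \eqref{planes}, there is $C_0=C_0(K)\geqslant1$ such that
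\[
|I|\leqslant C_0\sqrt{\D_0\,\D_1\,X\log R}+C_0\sqrt{X/R}\;\D_1 .
\]
We choose $R=16C_0^2(e+X)$. The last term is then at most $\frac14\D_1$, and Young's inequality for the first term proves the claim.
\end{proof}

\subsection{Estimates for the vertical derivative}

\begin{lem}\label{lemJ}
We have $|J|\lesssim\D_1\sqrt Y$.
\end{lem}

\begin{proof}
Since $|\partial_3u_3|\lesssim|\nabla'\bm u|$, the integrand of $J$ is bounded by a multiple of $|\nabla'\bm u||\partial_3\bm u|^2$. Ladyzhenskaya's inequality on each plane gives
\[
|J|\lesssim\int_\R\|\nabla'\bm u\|_{L^2_h}\|\partial_3\bm u\|_{L^4_h}^2\dd x_3
\lesssim\|\nabla'\bm u\|_{L^\infty_vL^2_h}\|\partial_3\bm u\|_2\|\nabla'\partial_3\bm u\|_2 .
\]
It remains to note that $\|\nabla'\partial_3\bm u\|_2^2\lesssim\D_1$ and
\[
\|\nabla'\bm u\|_{L^\infty_vL^2_h}^2\leqslant2\|\nabla'\bm u\|_2\|\partial_3\nabla'\bm u\|_2\lesssim\D_1 .\qedhere
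\]
\end{proof}

\subsection{The proof of Lemma \ref{key}}

\begin{proof}
By \eqref{X} and Lemma \ref{lemI},
\begin{equation}\label{osg}
\ddt X+\D_1\leqslant C(1+\D_0)(e+X)\log(e+X).
\end{equation}
Thus $\ddt\log\log(e+X)\leqslant C(1+\D_0)$, and \eqref{energy} gives $X\leqslant C$. Integrating \eqref{osg}, we obtain $\int_0^{T_1}\D_1\dd t\leqslant C$.

By \eqref{Y} and Lemma \ref{lemJ},
\[
\ddt Y+2\D_2\leqslant C(1+\D_1)(1+Y).
\]
Gronwall's inequality gives $Y\leqslant C$ and $\int_0^{T_1}\D_2\dd t\leqslant C$. Finally, Lemma \ref{trace} applied to $\bm u$ and its first derivatives shows that
\[
\|\partial_3\bm u\|_{H^1}^2+\|u_3\|_{H^2}^2+\|u_3\|_{L^\infty_vH^2_h}^2\lesssim\D_1+\D_2 .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{Sec4}

For $\nu=0$ the local theory is that of the Euler equations, so an $H^1$ bound does not by itself continue the solution. We shall bound $\curl\bm u$ in $L^2_tL^\infty$. Recall that
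\begin{equation}\label{curl}
\curl\bm u=(\partial_2u_3-\partial_3u_2,\ \partial_3u_1-\partial_1u_3,\ \omega).
\end{equation}
Neither the pressure nor $\LL$ enters the equation for $\omega$:
\begin{equation}\label{om}
\partial_t\omega+\bm u\cdot\nabla\omega-\partial_3^2\omega-\nu\Delta'\omega=\omega\,\partial_3u_3+S,
\end{equation}
where $S=\partial_3u_1\,\partial_2u_3-\partial_3u_2\,\partial_1u_3$.

\begin{lem}\label{lemom}
For $3\leqslant r<6$, the function $\omega$ is bounded in $L^\infty_tL^r$. Moreover,
\begin{equation}\label{L4}
\|\nabla\bm u\|_{L^{8/3}_tL^4}+\|\bm u\|_{L^4_tL^\infty}\leqslant C .
\end{equation}
\end{lem}

\begin{proof}
Multiply \eqref{om} by $|\omega|^{r-2}\omega$ and integrate. After an integration by parts in $x_3$, the stretching term satisfies
\begin{align*}
\int_{\R^3}\partial_3u_3\,|\omega|^r\dd x
&\leqslant r\|u_3\|_\infty\int_{\R^3}|\omega|^{r-1}|\partial_3\omega|\dd x\\
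&\leqslant(r-1)\int_{\R^3}|\omega|^{r-2}|\partial_3\omega|^2\dd x+C\|u_3\|_\infty^2\|\omega\|_r^r .
\end{align*}
The vertical viscosity absorbs the first term on the right. Hence
\begin{equation}\label{omr}
\ddt\|\omega\|_r\leqslant C\|u_3\|_\infty^2\|\omega\|_r+\|S\|_r .
\end{equation}
Define $q\in[6,\infty)$ by $\frac1q=\frac1r-\frac16$. The Sobolev embeddings on each plane give
\[
\|u_3\|_\infty\lesssim\|u_3\|_{L^\infty_vH^2_h},\qquad
\|\nabla'u_3\|_q\lesssim\|u_3\|_{L^q_vH^2_h}\lesssim\|u_3\|_{L^\infty_vH^2_h}+\|u_3\|_{H^2}.
\]
Also $\|S\|_r\lesssim\|\partial_3\bm u\|_6\|\nabla'u_3\|_q$. By Lemma \ref{key}, both $\|u_3\|_\infty^2$ and $\|S\|_r$ are bounded in $L^1(0,T_1)$. The first assertion now follows from \eqref{omr}.

By Lemma \ref{key} and the inequality $\|f\|_4\lesssim\|f\|_2^{1/4}\|\nabla f\|_2^{3/4}$, the functions $\partial_3\bm u$ and $\nabla u_3$ are bounded in $L^{8/3}_tL^4$. So is $\omega$, by the first assertion. From \eqref{curl} and $\|\nabla\bm u\|_4\lesssim\|\curl\bm u\|_4$ we get the first bound in \eqref{L4}. The second follows from the Gagliardo--Nirenberg inequality $\|\bm u\|_\infty\lesssim\|\bm u\|_6^{1/3}\|\nabla\bm u\|_4^{2/3}$.
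\end{proof}

Next we estimate the two parts of the decomposition \eqref{split}. Write $\bm F=\bm u\cdot\nabla\bm u$. By \eqref{ell}, the equation for $\bm w$ is parabolic in all directions. Its source can also be differentiated once without producing $\nabla'\nabla'\bm u'$.

\begin{lem}\label{lemw}
For every $p<\infty$,
\[
\|\nabla\bm w\|_{L^2_tL^\infty}+\|\nabla\bm w\|_{L^4_tL^6}+\|\bm w\|_{L^p_tL^\infty}\leqslant C .
\]
\end{lem}

\begin{proof}
Let $a=|\xi|\,\bm n\cdot\widehat{\bm u}$, so that $|a|=|\xi||\widehat{\bm w}|$. By \eqref{symb},
\[
\partial_ta+(1+\lambda_\nu)a=b,\qquad
b=a+\xi_3\frac{\xi'}{|\xi'|}\cdot\widehat{\bm F'}-|\xi'|\widehat F_3 .
\]
Plancherel's theorem gives
\begin{align*}
\|b\|_2&\leqslant\|\nabla\bm u\|_2+\|\partial_3\bm F'\|_2+\|\nabla'F_3\|_2\\
&\lesssim\|\nabla\bm u\|_2+\|\nabla\bm u\|_4^2+\|\bm u\|_\infty\big(\|\nabla\partial_3\bm u\|_2+\|\nabla^2u_3\|_2\big).
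\end{align*}
By Lemma \ref{key} and \eqref{L4}, the function $\beta(t)=\|b(t)\|_2$ is bounded in $L^{4/3}(0,T_1)$.

Duhamel's formula and \eqref{ell} give
\[
|a(\xi,t)|\leqslant|\xi||\widehat{\bm u}_0(\xi)|+\int_0^te^{-\frac{(t-s)|\xi|^2}{2K}}|b(\xi,s)|\dd s .
\]
For $\sigma>0$ we have
\[
\|e^{-\sigma|\xi|^2}\|_2\lesssim\sigma^{-\frac34},\qquad
\big\||\xi|e^{-\sigma|\xi|^2}\big\|_\infty\lesssim\sigma^{-\frac12},\qquad
\big\||\xi|^{-1}e^{-\sigma|\xi|^2}\big\|_2\lesssim\sigma^{-\frac14}.
\]
Since $\|(1+|\xi|)\widehat{\bm u}_0\|_1\lesssim\|\bm u_0\|_{H^3}$, it follows that
\begin{align*}
\|\nabla\bm w(t)\|_\infty&\lesssim\|a\|_1\leqslant C+C\int_0^t(t-s)^{-\frac34}\beta(s)\dd s,\\
\|\nabla\bm w(t)\|_6&\lesssim\big\||\xi|a\big\|_2\leqslant C+C\int_0^t(t-s)^{-\frac12}\beta(s)\dd s,\\
\|\bm w(t)\|_\infty&\lesssim\big\||\xi|^{-1}a\big\|_1\leqslant C+C\int_0^t(t-s)^{-\frac14}\beta(s)\dd s .
\end{align*}
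By the Hardy--Littlewood--Sobolev inequality, the first two convolutions map $L^{4/3}$ into $L^2$ and $L^4$, respectively. By Young's inequality, the third maps $L^{4/3}(0,T_1)$ into $L^p(0,T_1)$ for every $p<\infty$.
\end{proof}

It remains to control $\partial_3\bm v$. For $\nu=0$, the equation for $\bm v$ smooths only in $x_3$. We recover the missing horizontal regularity from Lemma \ref{lemom}. This requires an exponent $r>5$, and that lemma allows any $r<6$.

\begin{lem}\label{lemv}
The function $\partial_3\bm v$ is bounded in $L^2_tL^\infty$.
\end{lem}

\begin{proof}
Fix $r=\frac{11}2$. By \eqref{CZ} and Lemmas \ref{key} and \ref{lemom},
\begin{equation}\label{vr}
\|\bm v\|_{L^\infty_tL^r}+\|\nabla'\bm v\|_{L^\infty_tL^r}\leqslant C .
\end{equation}
The function $\nabla\bm w$ is bounded in $L^\infty_tL^2$ and in $L^4_tL^6$. Hence $\nabla'\bm u=\nabla'\bm v+\nabla'\bm w$ is bounded in $L^4_tL^r$. The function $\partial_3\bm u$ is bounded in $L^\infty_tL^2$ and in $L^2_tL^6$, hence in $L^{44/21}_tL^r$. Since $\bm F=\bm u'\cdot\nabla'\bm u+w_3\,\partial_3\bm u$, we infer from \eqref{L4} and Lemma \ref{lemw} that
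\begin{equation}\label{F}
\|\bm F\|_{L^2_tL^r}\lesssim\|\bm u\|_{L^4_tL^\infty}\|\nabla'\bm u\|_{L^4_tL^r}+\|\bm w\|_{L^{44}_tL^\infty}\|\partial_3\bm u\|_{L^{44/21}_tL^r}\leqslant C .
\end{equation}

Applying $\PP'$ to the first equation of \eqref{NS}, we find
\[
\partial_t\bm v'-(\partial_3^2+\nu\Delta')\bm v'=-\PP'\bm F' .
\]
Let $(P_j)_{j\geqslant0}$ be an inhomogeneous Littlewood--Paley decomposition in $x'$, and put $\bm v_j=P_j\bm v'$. We apply $P_j$ and add $2^j\bm v_j$ to both sides:
\[
\partial_t\bm v_j+\big(2^j-\partial_3^2-\nu\Delta'\big)\bm v_j=\bm f_j,\qquad
\bm f_j=2^j\bm v_j-P_j\PP'\bm F' .
\]
Since $2^j\|\bm v_j\|_r\lesssim\|\bm v\|_r+\|\nabla'\bm v\|_r$, the bounds \eqref{CZ}, \eqref{vr} and \eqref{F} give $\|\bm f_j\|_{L^2_tL^r}\leqslant C$, uniformly in $j$.

The semigroup $e^{\sigma\nu\Delta'}$ is a contraction on $L^\infty$. The one-dimensional heat kernel in $x_3$ and Bernstein's inequality in $x'$ therefore give
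\[
\big\|\partial_3e^{\sigma(\partial_3^2+\nu\Delta')}\bm f_j\big\|_\infty
\lesssim\sigma^{-\frac12-\frac1{2r}}\|\bm f_j\|_{L^r_vL^\infty_h}
\lesssim\sigma^{-\frac12-\frac1{2r}}\,2^{\frac{2j}r}\|\bm f_j\|_r .
\]
By Duhamel's formula,
\[
\|\partial_3\bm v_j(t)\|_\infty\lesssim\|\partial_3\bm v_j(0)\|_\infty+\int_0^tk_j(t-s)\|\bm f_j(s)\|_r\dd s,
\]
where $k_j(\sigma)=2^{2j/r}\sigma^{-\frac12-\frac1{2r}}e^{-2^j\sigma}$. We compute
\[
\|k_j\|_{L^1(0,\infty)}\lesssim2^{-j\left(\frac12-\frac5{2r}\right)}=2^{-\frac j{22}},\qquad
\sum_{j\geqslant0}\|\partial_3\bm v_j(0)\|_\infty\lesssim\big\||\xi|\widehat{\bm u}_0\big\|_1\leqslant C .
\]
We take the $L^2$ norm in time, use Young's inequality, and sum over $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
First let $\bm u_0\in H^\infty$. Since $u_3=w_3$, Lemmas \ref{lemw} and \ref{lemv} give
\begin{equation}\label{Linf}
\|\nabla u_3\|_{L^2_tL^\infty}+\|\partial_3\bm u\|_{L^2_tL^\infty}\leqslant C .
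\end{equation}
In particular, $\partial_3u_3$ and $S$ are bounded in $L^1_tL^\infty$. The maximum principle for \eqref{om} yields
\[
\|\omega\|_{L^\infty_tL^\infty}\leqslant\big(\|\omega(0)\|_\infty+\|S\|_{L^1_tL^\infty}\big)\exp\|\partial_3u_3\|_{L^1_tL^\infty}\leqslant C .
\]
By \eqref{curl} and \eqref{Linf}, $\curl\bm u$ is bounded in $L^2_tL^\infty$.

We now use the inequality of Beale, Kato and Majda \cite{BKM} for divergence-free fields,
\[
\|\nabla\bm u\|_\infty\lesssim1+\|\curl\bm u\|_2+\|\curl\bm u\|_\infty\log\big(e+\|\bm u\|_{H^3}\big).
\]
Inserting it into \eqref{Hk2} with $k=3$, and using Lemma \ref{key}, we obtain
\[
\ddt\log\big(e+\|\bm u\|_{H^3}\big)\leqslant C\big(1+\|\curl\bm u\|_\infty\big)\log\big(e+\|\bm u\|_{H^3}\big).
\]
Thus $\|\bm u(t)\|_{H^3}\leqslant C$ on $[0,T_1]$. The constant does not depend on $T_1$, and $T$ is arbitrary, so Lemma \ref{A2} gives $T^*=\infty$. Since $\|\nabla\bm u\|_\infty\lesssim\|\bm u\|_{H^3}$, the bound \eqref{Hk} follows from \eqref{Hk2}.

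For general $\bm u_0\in H^k$, let $\bm u^N$ be the global solution whose datum is the truncation of $\bm u_0$ to the frequencies $|\xi|\leqslant N$. These solutions satisfy \eqref{Hk} uniformly in $N$. By Lemma \ref{A1}, they form a Cauchy sequence in $C([0,T];L^2)$ for every $T$. The limit is a global regular solution and satisfies \eqref{Hk}. Uniqueness also follows from Lemma \ref{A1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Introduce the pressure $\widetilde\pi=\pi+\kappa\Delta'(\nabla'\cdot\bm u')$. Since $\nabla'\cdot\bm u'=-\partial_3u_3$, we have $\partial_3\pi=\partial_3\widetilde\pi+\kappa\Delta'\partial_3^2u_3$. Therefore \eqref{DD} is the system \eqref{NS} for $(\bm u,\widetilde\pi)$, with
\[
\nu=1,\qquad\LL=-\Delta+\kappa\Delta'\partial_3^2,\qquad m(\xi)=|\xi|^2+\kappa|\xi'|^2\xi_3^2 .
\]
This symbol satisfies \eqref{M} by Remark \ref{rem1}, so Theorem \ref{thm1} applies.
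\end{proof}

\appendix
\section{}

The following two lemmas are proved by the classical energy method for the Euler equations, see \cite[Chapter 3]{MB}. They use only that $\A$ is a nonnegative Fourier multiplier of polynomial growth. We denote by $\Pi_N$ the truncation to the frequencies $|\xi|\leqslant N$.

\begin{lem}\label{A1}
Any two regular solutions $\bm u$, $\widetilde{\bm u}$ of \eqref{NS} satisfy
\[
\|\bm u(t)-\widetilde{\bm u}(t)\|_2\leqslant\|\bm u(0)-\widetilde{\bm u}(0)\|_2\,\exp\int_0^t\|\nabla\bm u\|_\infty\dd s .
\]
\end{lem}

\begin{proof}
The difference $\bm d=\bm u-\widetilde{\bm u}$ solves $\partial_t\bm d+\PP\A\bm d=-\PP\bm f$, where $\bm f=\widetilde{\bm u}\cdot\nabla\bm d+\bm d\cdot\nabla\bm u$ belongs to $L^\infty(0,T;L^2)$. We test with $\Pi_N\bm d$, drop the nonnegative term $\langle\A\Pi_N\bm d,\Pi_N\bm d\rangle$, and let $N\to\infty$. This gives
\[
\|\bm d(t)\|_2^2\leqslant\|\bm d(0)\|_2^2-2\int_0^t\langle\bm f,\bm d\rangle\dd s
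\leqslant\|\bm d(0)\|_2^2+2\int_0^t\|\nabla\bm u\|_\infty\|\bm d\|_2^2\dd s .
\]
Gronwall's inequality finishes the proof.
\end{proof}

\begin{lem}\label{A2}
Let $\bm u_0\in H^\infty$ be divergence free. Then \eqref{NS}--\eqref{NSi} has a maximal solution with $\bm u\in C^1([0,T^*);H^k)$ for all $k$. It satisfies
\begin{equation}\label{Hk2}
\ddt\|\bm u\|_{H^k}\leqslant C_k\|\nabla\bm u\|_\infty\|\bm u\|_{H^k},\qquad k\geqslant3,
\end{equation}
where $C_k$ depends only on $k$. If $T^*<\infty$, then $\|\bm u(t)\|_{H^3}\to\infty$ as $t\to T^*$.
\end{lem}

\begin{proof}
The equation
\[
\partial_t\bm U_N+\PP\A\bm U_N+\Pi_N\PP(\bm U_N\cdot\nabla\bm U_N)=0,\qquad\bm U_N(0)=\Pi_N\bm u_0,
\]
is an ordinary differential equation in $\Pi_N\PP L^2$. The operator $\A$ is nonnegative in every $H^k$. Hence the commutator estimate
\[
\|\partial^\gamma(\bm U\cdot\nabla\bm U)-\bm U\cdot\nabla\partial^\gamma\bm U\|_2\leqslant C_k\|\nabla\bm U\|_\infty\|\bm U\|_{H^k},\qquad|\gamma|\leqslant k,
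\]
gives \eqref{Hk2}, both for $\bm U_N$ and for any smooth solution of \eqref{NS}.

Taking first $k=3$ and then a general $k$, we bound $\bm U_N$ in every $H^k$, uniformly in $N$, on a time interval of length $c/(1+\|\bm u_0\|_{H^3})$. On this interval $\bm U_N$ solves \eqref{NS} up to an error of size $O(N^{-1})$ in $L^2$. The computation in Lemma \ref{A1} shows that $(\bm U_N)$ is a Cauchy sequence in $L^2$, uniformly in time. By interpolation it converges in every $H^k$.

The limit solves \eqref{NS}--\eqref{NSi}. It is $C^1$ in time with values in every $H^k$, because $m$ grows at most polynomially. The lower bound on the existence time and Lemma \ref{A1} give the maximal solution and the last assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMR} D. Barbato, F. Morandin and M. Romito, Global regularity for a slightly supercritical hyperdissipative Navier--Stokes system, \emph{Anal. PDE} 7 (2014), 2009--2027.

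\bibitem{BKM} J. T. Beale, T. Kato and A. Majda, Remarks on the breakdown of smooth solutions for the 3-D Euler equations, \emph{Comm. Math. Phys.} 94 (1984), 61--66.

\bibitem{BK} F. Brandt and I. Kukavica, Regularizing the Navier--Stokes equations by one noise component, arXiv:2611.02557.

\bibitem{BG} H. Brezis and T. Gallouet, Nonlinear Schr\"odinger evolution equations, \emph{Nonlinear Anal.} 4 (1980), 677--681.

\bibitem{CW} D. Chae and J. Wolf, On the Serrin-type condition on one velocity component for the Navier--Stokes equations, \emph{Arch. Ration. Mech. Anal.} 240 (2021), 1323--1347.

\bibitem{CZ} J.-Y. Chemin and P. Zhang, On the critical one component regularity for 3-D Navier--Stokes system, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 49 (2016), 131--167.

\bibitem{GXZ} M. Guo, S. Xiong and C. Zhao, A critical one-component regularity criteria for the three-dimensional Navier--Stokes equations, arXiv:2609.34637.

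\bibitem{HLLZ} B. Han, Z. Lei, D. Li and N. Zhao, Sharp one component regularity for Navier--Stokes, \emph{Arch. Ration. Mech. Anal.} 231 (2019), 939--970.

\bibitem{Hussein} A. Hussein, Partial and full hyper-viscosity for Navier--Stokes and primitive equations, arXiv:1809.03954.

\bibitem{KZ1} I. Kukavica and M. Ziane, One component regularity for the Navier--Stokes equations, \emph{Nonlinearity} 19 (2006), 453--469.

\bibitem{KZ2} I. Kukavica and M. Ziane, Navier--Stokes equations with regularity in one direction, \emph{J. Math. Phys.} 48 (2007), 065203.

\bibitem{Leray} J. Leray, Sur le mouvement d'un liquide visqueux emplissant l'espace, \emph{Acta Math.} 63 (1934), 193--248.

\bibitem{Lions} J.-L. Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, Paris, 1969.

\bibitem{MaLi} Q. Ma and L. Li, The well-posedness of three-dimensional Navier--Stokes and magnetohydrodynamic equations with partial fractional dissipation, arXiv:2308.06489.

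\bibitem{MB} A. J. Majda and A. L. Bertozzi, \emph{Vorticity and Incompressible Flow}, Cambridge University Press, Cambridge, 2002.

\bibitem{Tao} T. Tao, Global regularity for a logarithmically supercritical hyperdissipative Navier--Stokes equation, \emph{Anal. PDE} 2 (2009), 361--366.

\bibitem{WWZ} W. Wang, D. Wu and Z. Zhang, Scaling invariant Serrin criterion via one velocity component for the Navier--Stokes equations, arXiv:2005.11906.

\bibitem{Wang} X.-J. Wang, On the anisotropic hyperdissipative Navier--Stokes equations, arXiv:1310.2859.

\bibitem{WJRL} J. P. Whitehead, C. Jablonowski, R. B. Rood and P. H. Lauritzen, A stability analysis of divergence damping on a latitude--longitude grid, \emph{Mon. Weather Rev.} 139 (2011), 2976--2993.

\bibitem{YJW} W. Yang, Q. Jiu and J. Wu, The 3D incompressible Navier--Stokes equations with partial hyperdissipation, \emph{Math. Nachr.} 292 (2019), 1823--1836.

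\bibitem{ZP} Y. Zhou and M. Pokorn\'y, On the regularity of the solutions of the Navier--Stokes equations via one velocity component, \emph{Nonlinearity} 23 (2010), 1097--1107.

\end{thebibliography}

\end{document}
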